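\documentclass[11pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{R_{\ell}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ex}{ex}

\title{List Ramsey numbers, one list at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o used the hypergraph container
theorem to show that list Ramsey numbers grow at most exponentially, in every
uniformity. We give short, self-contained proofs of both of their exponential
bounds by choosing the lists greedily. For cliques the proof needs no
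containers, no supersaturation and no union bound, and it gives a better
estimate. One further lemma yields the bound $(1-\pi(H)+o(1))^{-km(H)}$ for an
arbitrary hypergraph $H$ and lists of size $k$.
\end{abstract}

\section{Introduction}

Many colouring problems have a list version, in which every object comes with
its own set of permitted colours. For Ramsey's problem this version was first
studied systematically by Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o
\cite{ABKKS}. Suppose that each edge $e$ of the complete $\ell$-uniform
hypergraph (or $\ell$-graph) $K_n^{(\ell)}$ is given a list $L_e$ of colours. An
\emph{$L$-colouring} selects a colour from $L_e$ for every $e$.

\begin{defn*}
The \emph{list Ramsey number} $\R(H,k)$ of an $\ell$-graph $H$ is the least $n$
such that, for some assignment $L$ of lists of size $k$ to the edges of
$K_n^{(\ell)}$, all $L$-colourings contain a monochromatic copy of $H$. (The
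subscript in $\R$ stands for ``list''.)
\end{defn*}

With identical lists one gets the usual Ramsey problem, so $\R(H,k)$ is at most
the ordinary Ramsey number $R(H,k)$. A central discovery of \cite{ABKKS} is that
it can be far smaller. Ordinary Ramsey numbers of cliques have tower-type
growth, with a height that increases with $\ell$ (see \cite{GRS}), whereas a
single exponential always suffices in the list setting. The proof in
\cite{ABKKS} takes independent random lists and applies a union bound over
tuples of containers. These come from the container theorem of Balogh, Morris
and Samotij \cite{BMS} and of Saxton and Thomason \cite{ST}. Here we obtain the
same results from first principles.

\subsection{Results}

\subsubsection{Cliques}

Theorem 4 of \cite{ABKKS} states that
\begin{equation}\label{eq:old}
\R(K_r^{(\ell)},k)\le 2^{4r^{3\ell-1}+4kr^{\ell-1}\log_2 r}
\end{equation}
for all $r\ge\ell$ and all $k$. We prove the following, which implies
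\eqref{eq:old} because $9\log_2 r\le 4r^{2\ell}$.

\begin{restatable}{thm}{thmcliques}\label{thm:cliques}
For all positive integers $k$ and $r\ge \ell$,
$$\R(K_r^{(\ell)},k)\le r^{(4k+9)r^{\ell-1}}.$$
\end{restatable}

The numerical gain is a by-product. It is already noted in \cite{ABKKS} that
\eqref{eq:old} can be improved using the efficient container lemma of Balogh
and Samotij \cite{BS}.

\subsubsection{General hypergraphs}

Write $\ex(H,n)$ for the Tur\'an number of $H$ and
$\pi(H)=\lim_{n\to\infty}\ex(H,n)/\binom n\ell<1$ for its Tur\'an density. If
$H$ has at least two edges, put
$$m(H)=\max_{H'\subseteq H,\ e(H')>1}\frac{e(H')-1}{v(H')-\ell}.$$
Our second result is Theorem 5 of \cite{ABKKS}.

\begin{restatable}{thm}{thmgeneral}\label{thm:general}
For every $\ell$-graph $H$ with at least two edges, as $k\to\infty$,
$$\R(H,k)\le(1-\pi(H)+o(1))^{-km(H)}.$$
\end{restatable}

Fox, He, Luo and Xu \cite{FHLX} showed that the growth in $k$ is indeed
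exponential unless $H$ is $\ell$-partite.

\subsubsection{Relation to earlier proofs}

The argument of \cite{ABKKS} can be shortened by inserting a later proof of the
container theorem, such as that of Nenadov and Pham \cite{NP} or of Campos and
Samotij \cite{CS}. The first inducts on the uniformity of an auxiliary
hypergraph while controlling codegrees, and is then iterated. The hard-core
lemma of the second \cite[Theorem B]{CS} relies on an inequality for decreasing
families, and is applied together with Janson's inequality. Either way, the
containers are then fed into the union bound over random lists.

We take a different route. Our main step, Lemma~\ref{lem:lists}, turns a lower
bound on the number of edges that must be deleted to make a random $\ell$-graph
$H$-free directly into a list assignment. Even a crude bound is enough, and a
second moment calculation then gives Theorem~\ref{thm:cliques}.

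Theorem~\ref{thm:general} needs the asymptotically correct number of deletions.
This is a weak form of the random Tur\'an theorem of Conlon and Gowers \cite{CG}
and Schacht \cite{Schacht}, and we prove it in Lemma~\ref{lem:turan} with the
same potential function. That proof does build a rough family of containers, in
two paragraphs. Encoding an $H$-free graph by a small subgraph goes back to
Kleitman and Winston \cite{KW}, and the way we select this subgraph is modelled
on \cite[Theorem B]{CS}, the closest earlier argument. The difference is that we
replace the hard-core measure by a plain maximum, so that
Lemma~\ref{lem:basic}(b) takes the place of both inequalities mentioned above.

Three smaller ingredients are also borrowed. Sampling a list from a larger
palette and estimating the chance that it avoids a given set of colours is taken
from \cite{ST,ABKKS}. Lemma~\ref{lem:basic}(b) is a form of the familiar
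self-bounding property of maxima (see \cite{BLM}). The calculation in
Lemma~\ref{lem:second} is the standard one for overlapping copies of $H$.

Subsection~\ref{sec:lists} constructs the lists, Subsection~\ref{sec:cliques}
treats cliques and Subsection~\ref{sec:general} treats general hypergraphs.
Section~\ref{sec:remarks} discusses what remains open. We write $\log$ for the
natural logarithm.

\section{Upper bounds for list Ramsey numbers}

Throughout this section $H$ is an $\ell$-graph with $v$ vertices and $h\ge2$
edges, $m=m(H)$, $n\ge v$ and $N=\binom n\ell$. We identify $\ell$-graphs on
$[n]$ with their edge sets. A \emph{$p$-random subset} contains each element
independently with probability $p$, and $G_p$ is the $p$-random subset of
$K_n^{(\ell)}$. Let $\tau(G)$ be the least number of edges whose deletion makes
$G$ free of copies of $H$.

\subsection{Choosing the lists}\label{sec:lists}

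Let $W$ be a $p$-random subset of a finite set $X$, where $0<p<1$. For a
non-empty family $\F$ of subsets of $X$ define
$$\Phi(\F)=\E\max_{F\in\F}|F\cap W|,\qquad\text{so that}\qquad
0\le\Phi(\F)\le p|X|.$$
Given $W$, call the members of $\F$ attaining the maximum \emph{optimal}, and
call $x\in X$ \emph{missed} if it lies in no optimal member.

\begin{lem}\label{lem:basic}
Let $M=M(W)$ be any choice of an optimal member of $\F$.
\begin{itemize}
\item[(a)] If $\emptyset\ne\F'\subseteq\F$, then
$\Phi(\F')\le\Phi(\F)-\P(\text{no optimal member of $\F$ lies in $\F'$})$.
\item[(b)] Every $x\in X$ satisfies
$\P(x\in W\setminus M)\le\frac{p}{1-p}\,\P(x\text{ is missed})$.
\end{itemize}
\end{lem}

\begin{proof}
Passing to $\F'$ never raises the maximum, and lowers it by at least one on the
event in (a). For (b), suppose that $x\in W\setminus M$ and put
$W'=W\setminus\{x\}$. Every $F\in\F$ containing $x$ satisfies
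$$|F\cap W'|=|F\cap W|-1<|M\cap W|=|M\cap W'|,$$
so $x$ is missed in the outcome $W'$. The map $W\mapsto W'$ is injective on
outcomes containing $x$ and multiplies their probabilities by $(1-p)/p$.
\end{proof}

The idea behind the next lemma is to treat $W$ as a random set of guesses of the
form ``edge $e$ has colour $i$''. Suppose that avoiding a monochromatic $H$
forces a proportion $\beta$ of the guesses to be wrong. By (b), about the same
proportion of all edge--colour pairs are missed. A new random list then consists
of missed colours with probability about $\beta^k$, and by (a) it lowers $\Phi$
by that much. When $p$ is small, $\Phi$ would turn negative before we run out of
edges.

\begin{lem}\label{lem:lists}
Let $0<3\eps<\beta\le1$ and $t=\lceil k/\eps\rceil$. If
$$0<p\le\frac{\eps(\beta-3\eps)^k}{t}\qquad\text{and}\qquad
\E\,\tau(G_p)\ge\beta pN,$$
then $\R(H,k)\le n$.
\end{lem}

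\begin{proof}
Suppose that $\R(H,k)>n$ and put $\rho=(\beta-3\eps)^k$. Let
$X=K_n^{(\ell)}\times[t]$, and view a colouring $c:K_n^{(\ell)}\to[t]$ as the
subset of $X$ formed by the pairs $(e,c(e))$. If $L$ assigns $k$-subsets of
$[t]$ to the edges in a set $S$, let $\F_L$ be the family of all colourings
$c:K_n^{(\ell)}\to[t]$ with no monochromatic $H$ and with $c(e)\in L_e$ for each
$e\in S$. Our assumption implies that $\F_L$ is never empty. Choose $S$ and $L$,
with $|S|$ as large as possible, such that
\begin{equation}\label{eq:potential}
\Phi(\F_L)\le ptN-\rho|S|.
\end{equation}
The empty set qualifies, so the choice is possible. As $\Phi\ge0$, we have
$|S|\le ptN/\rho\le\eps N$.

Let $M$ be an optimal member of $\F_L$. For each colour $i$, the $\ell$-graph
$\{e:(e,i)\in W\}$ is distributed as $G_p$, and the $i$-th colour class of $M$
is $H$-free. Hence $\E|W\setminus M|\ge t\,\E\,\tau(G_p)\ge t\beta pN$. Let $b_e$
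be the proportion of colours $i\in[t]$ for which $(e,i)$ is missed. Summing
Lemma~\ref{lem:basic}(b) over $X$ and using $p\le\eps$ gives
$$\sum_e\E\,b_e\ge(1-p)\beta N\ge(\beta-\eps)N.$$
The edges of $S$ contribute at most $\eps N$ to this sum, so some $e\notin S$
has $\E\,b_e\ge\beta-2\eps$.

Let $L_e$ be a uniformly random $k$-subset of $[t]$, independent of $W$. Drawing
its colours one by one and using $k/t\le\eps$, we see that, given $W$, all the
pairs $(e,i)$ with $i\in L_e$ are missed with probability at least
$\max(b_e-\eps,0)^k$. By Jensen's inequality the unconditional probability is at
least $\rho$. So there is a fixed list $L_e$ such that, with probability at
least $\rho$, no optimal colouring gives $e$ a colour from $L_e$. By
Lemma~\ref{lem:basic}(a), adding this list to $L$ lowers $\Phi(\F_L)$ by at
least $\rho$. Thus \eqref{eq:potential} holds for $S\cup\{e\}$ as well, a
contradiction.
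\end{proof}

\subsection{Cliques}\label{sec:cliques}

It remains to bound $\E\,\tau(G_p)$ from below. For cliques we only need the
case $C=K_n^{(\ell)}$, $\gamma=1$ of the following estimate.

\begin{lem}\label{lem:second}
Let $0<p\le1$ and $np^m\ge2v^2$. If $C\subseteq K_n^{(\ell)}$ contains at least
a proportion $\gamma$ of the copies of $H$ in $K_n^{(\ell)}$, then
$$\E\,\tau(C\cap G_p)\ge\frac{\gamma^2}{2h^2}\,pN.$$
\end{lem}

\begin{proof}
Each edge of $K_n^{(\ell)}$ lies in the same number $d$ of copies of $H$, so
there are $dN/h$ copies in all. Let $Z_e$ count the copies through $e$ that lie
in $G_p$.

Fix a copy $A$ through $e$ and let $B$ be a uniformly random copy through $e$.
By symmetry, the vertices of $B$ outside $e$ form a uniformly random
$(v-\ell)$-subset of $[n]\setminus e$. So $A$ and $B$ share exactly $j$ vertices
outside $e$ with probability at most $\binom vj(v/n)^j\le(v^2/n)^j$. In that
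case they share at most $1+mj$ edges, by the definition of $m$. Therefore
$$\E Z_e^2\le d^2\sum_{j\ge0}\Big(\frac{v^2}{n}\Big)^jp^{2h-1-mj}
\le2d^2p^{2h-1}.$$
Let $D$ be a smallest set of edges meeting all copies of $H$ in $C\cap G_p$.
There are at most $\sum_{e\in D}Z_e$ such copies, so the Cauchy--Schwarz
inequality gives
$$\frac{\gamma dN}{h}\,p^h\le\E\sum_e\mathbf 1_{e\in D}Z_e
\le\big(\E|D|\big)^{1/2}\big(2Nd^2p^{2h-1}\big)^{1/2}.$$
Squaring and rearranging proves the lemma.
\end{proof}

\thmcliques*

\begin{proof}
If $r=\ell$ the list Ramsey number equals $r$, and if $\ell=1$ it is at most
$k(r-1)+1\le r^k$. So let $r>\ell\ge2$ and $H=K_r^{(\ell)}$. Take
$$\beta=\frac1{2h^2},\qquad\eps=\frac\beta6,\qquad t=12h^2k,\qquad
p=\frac{\eps(\beta-3\eps)^k}{t}=\frac1{9k(2h)^{2k+4}}.$$
Lemmas~\ref{lem:lists} and~\ref{lem:second} show that $\R(H,k)\le n$ for every
$n\ge2r^2p^{-m}$, and the rest is arithmetic.

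Since $6\le2h\le r^\ell$, we have $9k\le3^{k+1}\le(2h)^{2k/3+1}$ and hence
$1/p\le r^{\ell(8k/3+5)}$. For $\ell=2$ we have $m=(r+1)/2$. For $\ell\ge3$ we
use that $m$ is at most the maximum degree $\binom{r-1}{\ell-1}$ of $H$. In both
cases $\ell m\le\frac32r^{\ell-1}$. Finally $2r^2\le r^3\le r^{r^{\ell-1}}$, so
$2r^2p^{-m}\le r^{(4k+9)r^{\ell-1}}$.
\end{proof}

\subsection{General hypergraphs}\label{sec:general}

Write $\pi=\pi(H)$. To get the right base of the exponential we have to raise
$\beta$ from $1/(2h^2)$ to nearly $1-\pi$. We may increase the edge probability
by a polylogarithmic factor to do so.

\begin{lem}\label{lem:turan}
Let $0<\eps<1-\pi$. If $n$ is sufficiently large and $n^{-1/m}\log^2n\le q\le1$,
then
$$\E\,\tau(G_q)\ge(1-\pi-3\eps)qN.$$
\end{lem}

\begin{proof}
We first recall the supersaturation argument of Erd\H{o}s and Simonovits
\cite{ES}. Fix $s\ge v$ with $\ex(H,s)\le(\pi+\eps/2)\binom s\ell$. If
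$|C|>(\pi+\eps)N$, then a random $s$-set of vertices spans more than $\ex(H,s)$
edges of $C$ with probability at least $\eps/2$. An $s$-set carries at most $s!$
copies of $H$. Picking one of them at random, we see that $C$ contains at least
a proportion $\gamma=\eps/(2\cdot s!)$ of all copies of $H$ in $K_n^{(\ell)}$.

Put $\delta=\gamma^2/(5h^2)$ and $p=(2v^2/n)^{1/m}\le1/2$. We use
Lemma~\ref{lem:basic} with $X=K_n^{(\ell)}$ and $W=G_p$. For an $H$-free
$T\subseteq X$, let $\F_T$ be the family of $H$-free $\ell$-graphs containing
$T$. Let $C_T$ consist of the edges that are missed, with respect to $\F_T$,
with probability less than $\delta$. Note that $T\subseteq C_T$. An optimal
$M\in\F_T$ is $H$-free, so Lemma~\ref{lem:basic}(b) gives
$$\E\,\tau(C_T\cap W)\le\E\,|(C_T\cap W)\setminus M|\le2\delta pN
<\frac{\gamma^2}{2h^2}\,pN.$$
By Lemma~\ref{lem:second} and supersaturation, $|C_T|\le(\pi+\eps)N$.

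Given an $H$-free $I\subseteq X$, take a maximal $T\subseteq I$ with
$\Phi(\F_T)\le pN-\delta|T|$; the empty set satisfies this inequality. Then
$|T|\le pN/\delta$. Moreover $I\subseteq C_T$, because an edge
$e\in I\setminus C_T$ would have $\Phi(\F_{T\cup\{e\}})\le\Phi(\F_T)-\delta$ by
Lemma~\ref{lem:basic}(a), contradicting maximality.

It follows that $\tau(G_q)\ge|G_q|-Y$, where $Y=\max_T|C_T\cap G_q|$ and $T$
ranges over the $H$-free sets of at most $pN/\delta$ edges. There are at most
$(N+1)^{pN/\delta}$ of these. By Jensen's inequality and
$\exp(\eps)-1\le\eps(1+\eps)$,
$$\exp(\eps\,\E Y)\le\sum_T\big(1+\eps(1+\eps)q\big)^{|C_T|}
\le(N+1)^{pN/\delta}\exp\big(\eps(\pi+2\eps)qN\big).$$
Since $p\log(N+1)=O(q/\log n)$, taking logarithms gives
$\E Y\le(\pi+3\eps)qN$ for large $n$.
\end{proof}

\thmgeneral*

\begin{proof}
Fix $0<\eps<(1-\pi)/7$ and set
$$\beta=1-\pi-3\eps,\qquad
q=\frac{\eps(1-\pi-6\eps)^k}{\lceil k/\eps\rceil},\qquad
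n=\big\lfloor(1-\pi-7\eps)^{-km}\big\rfloor.$$
As $k\to\infty$ we have $n\to\infty$ and
$n^{-1/m}\log^2n=O\big(k^2(1-\pi-7\eps)^k\big)=o(q)$. So for large $k$,
Lemma~\ref{lem:turan} gives $\E\,\tau(G_q)\ge\beta qN$, and
Lemma~\ref{lem:lists} with $p=q$ gives $\R(H,k)\le n$. As $\eps$ may be
arbitrarily small, the theorem follows.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

The proof of Lemma~\ref{lem:lists} uses nothing about copies of $H$. With the
same parameters, it shows that a hypergraph on $N$ vertices has list chromatic
number greater than $k$ whenever a $p$-random set of its vertices has expected
independence number at most $(1-\beta)pN$.

For fixed $k,\ell\ge2$, Theorem~\ref{thm:cliques} is within a factor $O(\log r)$
of the truth in the exponent. Indeed, if each edge takes an independent random
colour from its list, then a given clique with $h=\binom r\ell$ edges is
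monochromatic with probability at most $k^{1-h}$. This gives the usual first
moment bound $\R(K_r^{(\ell)},k)\ge k^{(h-1)/r}=2^{\Omega(r^{\ell-1})}$. For
graphs the logarithm is not needed, since the ordinary Ramsey number is already
$2^{O(r)}$.

\begin{qn}
Is $\R(K_r^{(\ell)},k)=2^{\Theta(r^{\ell-1})}$ for all fixed $\ell\ge3$ and
$k\ge2$?
\end{qn}

For the triangle, \cite{FHLX} and Theorem~\ref{thm:general} give
$(2-o(1))^k\le\R(K_3,k)\le(4+o(1))^k$. Lemma~\ref{lem:lists} cannot improve the
base $4$. Every graph has a bipartite subgraph with at least half of its edges,
so $\beta\le1/2$, and counting triangles shows that $\beta\le np^2/3$. Together
with $p\le\beta^k$ these force $n>4^k$. We therefore repeat a question of Fox,
He, Luo and Xu \cite{FHLX}.

\begin{qn}
Does $\R(K_3,k)^{1/k}$ converge as $k\to\infty$, and if so, to what?
\end{qn}

\end{document}
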